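# On the null distribution of the classical test statistics in sparse contingency tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearson's statistic and the likelihood ratio statistic for independence are functionals of the density of the empirical multilinear copula. This paper studies their null distributions in two-way tables with arbitrary margins. For a class of statistics that also contains the one underlying Fisher's exact test, it determines the order of the variance and gives a normal approximation whose error bound holds for all dimensions, sample sizes and margins. Under a Feller condition, it identifies the non-normal limits as infinitely divisible laws and shows that a Lindeberg condition is necessary as well as sufficient for normality. Two consequences follow. The standardized likelihood ratio statistic is asymptotically normal for every pair of independent non-degenerate count variables of which one has infinite support. Moreover, in tables with many cells whose expected counts are all at least five, the size of Pearson's 5% test is asymptotically between 4.15% and 5.84%. Five is the smallest integer threshold that meets Cochran's tolerance.

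## 1. Introduction

The aim of this paper is to show that the classical statistics of a two-way table obey the same kind of limit theory as sums of independent random variables, however sparse or unbalanced the table is.

Consider a $K\times L$ table of $n$ observations, with counts $N_{k\ell}$, row totals $r_k$, column totals $c_\ell$ and expected counts $e_{k\ell}=r_kc_\ell/n$. The density $\hat c_n$ of its empirical multilinear copula equals $N_{k\ell}/e_{k\ell}$ on a rectangle of area $e_{k\ell}/n$. As Genest, Nešlehová and Rémillard [11] point out,

$$
X^2=\sum_{k,\ell}\frac{(N_{k\ell}-e_{k\ell})^2}{e_{k\ell}}=n\int(\hat c_n-1)^2,\qquad
G^2=2\sum_{k,\ell}N_{k\ell}\log\frac{N_{k\ell}}{e_{k\ell}}=2n\int\hat c_n\log\hat c_n .
$$

They propose this viewpoint for tables that are sparse or grow with $n$, and their simulations show that the chi-squared test misses its level for Poisson and geometric margins. Their limit theorem and its extensions [12, 13], however, concern the distribution function of the copula. They do not reach these functionals of its density.

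The behavior of $X^2$ and $G^2$ in sparse tables is an old question. Haldane [16] computed the exact mean and variance of $X^2$, and practice still relies on rules of thumb such as those examined by Cochran [7]. Holst [18] and Morris [22] proved central limit theorems for a multinomial with known cell probabilities; see [2] for a discussion of their conditions. Haberman [14] and Koehler [19] allow a growing number of estimated parameters, under restrictions on the growth and balance of the margins. Sufficient conditions are also known for doubly indexed permutation statistics [3, 25], which include $X^2$ but not $G^2$, and for local statistics of the configuration model [1, 4]. None of these results appears to cover arbitrary margins. Such margins are unavoidable with count data, where a few totals are of order $n$ and others equal one.

Section 2 defines the statistics and determines their variance. Section 3 contains the main results: a normal approximation valid for all margins, an infinitely divisible limit theorem, and a Lindeberg–Feller theorem. The last two extend to tables the theory of linear permutation statistics developed by Hoeffding [17], Hájek [15] and Kolchin and Chistyakov [20].

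The proofs are outlined in Section 4 and completed in the Appendix. Their main tool is a second-order Poincaré inequality on the symmetric group. The idea of controlling Stein's method by the operator norm of a Hessian is due to Chatterjee [5]; see [21] for the Poisson setting. Section 5 applies the results to the three standard tests, and Section 6 concludes.

## 2. The conditional distribution of a table

Fix positive totals $r_1,\dots,r_K$ and $c_1,\dots,c_L$ with $K,L\ge2$ and common sum $n\ge5$. Under independence, the law of the table given its totals can be generated as follows. Take $n$ row tokens, $r_k$ of which have label $k$, and $n$ column tokens, $c_\ell$ of which have label $\ell$. Match them by a uniform random permutation $\pi$, and count each matched pair as one observation. Unless otherwise stated, probabilities refer to this law. Results under multinomial sampling follow by conditioning on the totals.

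For a cell $x=(k,\ell)$, put $\bar e_x=\max(1,e_x)$. For $j\in\{1,2\}$, let $N_x^{(j)}$ be the hypergeometric count of a cell with totals $r_k-j$ and $c_\ell-j$ in a table of $n-2j$ observations. Set

$$
v_x=\operatorname{var}N_x=\frac{r_kc_\ell(n-r_k)(n-c_\ell)}{n^2(n-1)},\qquad v'_x=\operatorname{var}N_x^{(1)},\qquad w_x=\frac{v_xv'_x}{\bar e_x^{\,2}} .
$$

The variable $N_x^{(2)}$ is used only when $v'_x>0$. Write $\nabla f(m)=f(m+1)-f(m)$.

**Definition 2.1.** Let $\lambda\in[-1,1]$ and $\kappa\ge1$. A statistic $T=\sum_xf_x(N_x)$ is of type $(\lambda,\kappa)$ if, for every cell $x$ and integer $m\ge0$, one has $\nabla^2f_x(0)\ge0$ and

$$
\kappa^{-1}(m+1)^{\lambda-1}\nabla^2f_x(0)\le\nabla^2f_x(m)\le\kappa(m+1)^{\lambda-1}\nabla^2f_x(0).
$$

The power divergences of Cressie and Read [8] with index $\lambda\in(-1,1]$ are of this type. They include $X^2$ ($\lambda=1$), $G^2$ ($\lambda=0$) and the Freeman–Tukey statistic ($\lambda=-1/2$). So is $2\sum_x\log N_x!$, with $\lambda=0$; this is the statistic by which Fisher's exact test orders the tables.

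Throughout, $T$ is of type $(\lambda,\kappa)$. The symbols $\lesssim$ and $\asymp$, and the positive constants $C$ and $c$, depend only on $(\lambda,\kappa)$. The weight $w_x$ vanishes if one of the two totals of $x$ is 1, and $w_x\asymp\min(1,e_x^2)$ if both lie in $[2,n/2]$.

Two arrays govern the behavior of $T$:

$$
a_x=\mathrm E\,\nabla f_x(N_x^{(1)}),\qquad \beta_x=\bar e_x^{\,\lambda}\,\nabla^2f_x(0).
$$

The *slope* $a_x$ is the mean effect of one observation in cell $x$. When $e_x\le1$, $\beta_x$ is the extra effect of a second observation in that cell. For power divergences, $\beta_x$ is a constant multiple of $(\bar e_x/e_x)^\lambda$. The *centred slopes* are

$$
\tilde a_{k\ell}=a_{k\ell}-\sum_{j}\frac{c_j}{n}a_{kj}-\sum_{i}\frac{r_i}{n}a_{i\ell}+\sum_{i,j}\frac{r_ic_j}{n^2}a_{ij}.
$$

**Proposition 2.1.** *For all margins,* $\sigma^2=\operatorname{var}T\asymp\sum_x\left(e_x\tilde a_x^2+w_x\beta_x^2\right)$.

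## 3. The limiting behavior of the statistics

Assume $\sigma>0$ and put $W=(T-\mathrm ET)/\sigma$. Let $Z$ be standard normal, let $d_W$ be the Wasserstein distance of order one, and let $\rightsquigarrow$ denote weak convergence. Define the Lindeberg function

$$
\mathcal L(\eta)=\frac1{\sigma^2}\sum_x\left\{e_x\tilde a_x^2\,\mathbf 1(|\tilde a_x|>\eta\sigma)+w_x\beta_x^2\,\mathbf 1(\beta_x>\eta\sigma)\right\}.
$$

**Theorem 3.1.** *For all $K$, $L$, $n$, all margins and all $\eta\in(0,1/2]$,*

$$
d_W(W,Z)\lesssim\eta\log^4(1/\eta)+\mathcal L(\eta)^{1/2}.
$$

The bound is optimal up to the logarithm. Indeed, if all $e_x$ equal a fixed integer, it is of order $\sigma^{-1}\log^4\sigma$ for $X^2$, which is then supported on a lattice of fixed span.

To describe the other limits, consider a sequence of tables with $n\to\infty$ and statistics of a fixed type such that

$$
\beta_x\le\kappa\,\bar e_x/e_x\quad\text{for all }x. \tag{3.1}
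$$

All the statistics named above satisfy (3.1) for a suitable $\kappa$. Take any scale $s=s_n\to\infty$ and any array of the form $b_{k\ell}=a_{k\ell}-u_k-u'_\ell$. *Feller's condition* requires that no single token have a noticeable effect, that is, for every $\eta>0$,

$$
\max_k\sum_\ell\frac{c_\ell}n\mathbf 1(|b_{k\ell}|>\eta s)+\max_\ell\sum_k\frac{r_k}n\mathbf 1(|b_{k\ell}|>\eta s)\to0. \tag{3.2}
$$

Let $\mu_x=\mathrm E\binom{N_x}2=r_k(r_k-1)c_\ell(c_\ell-1)/\{2n(n-1)\}$. The possible jumps of $T/s$ and their intensities are recorded by the measure

$$
\Lambda_n=\sum_x\left(e_x\,\delta_{b_x/s}+\mu_x\,\delta_{\beta_x/s}\right).
$$

With $g_x(m)=f_x(m)-f_x(0)-m\nabla f_x(0)$, define the large-jump part and the truncated statistic by

$$
R_\eta=\sum_xb_xN_x\mathbf 1(|b_x|>\eta s)+\sum_xg_x(N_x)\mathbf 1(\beta_x>\eta s),\qquad T_\eta=T-R_\eta .
$$

**Theorem 3.2.** *Assume (3.1) and (3.2). Suppose that there are a Lévy measure $\Lambda$ with $\Lambda(\{-1,1\})=0$ and a number $\varsigma\ge0$ such that*

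(i) *$\int\varphi\,d\Lambda_n\to\int\varphi\,d\Lambda$ for every bounded continuous $\varphi$ that vanishes near $0$;*

(ii) *$\lim_{\eta\downarrow0}\limsup_n|\operatorname{var}(T_\eta)/s^2-\varsigma^2|=0$.*

*Then $(T-\mathrm ET_1)/s$ converges weakly to the law with characteristic function*

$$
\theta\mapsto\exp\left[-\frac{\varsigma^2\theta^2}2+\int\left\{\exp(\mathrm i\theta y)-1-\mathrm i\theta y\mathbf 1(|y|\le1)\right\}\Lambda(dy)\right]. \tag{3.3}
$$

**Corollary 3.1.** *Assume that $\sigma\to\infty$, that (3.1) holds, and that (3.2) holds with $b=\tilde a$ and $s=\sigma$. Then $W\rightsquigarrow Z$ if and only if $\mathcal L(\eta)\to0$ for every $\eta>0$.*

**Remark 3.1.** As for sums of independent variables, the converse needs Feller's condition. If the row totals are $1$ and $n-1$, then $X^2$ is an affine function of $1/c_\ell$, where $\ell$ is the column of the isolated observation. Suitable column totals make this single term nearly normal.

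## 4. Proof of Theorems 3.1 and 3.2

The argument is organized in four propositions, whose proofs are in Appendix B.

For a transposition $\tau$ of two row tokens, let $D_\tau F(\pi)=F(\pi\tau)-F(\pi)$. This is the change in $F$ when two observations exchange their columns. The generator $n^{-1}\sum_\tau D_\tau$ has Dirichlet form

$$
\mathcal E(F,G)=\frac1{2n}\sum_\tau\mathrm E(D_\tau F\,D_\tau G).
$$

Its spectral gap is 1 (Diaconis and Shahshahani [10]). In particular, $\operatorname{var}F\le\mathcal E(F):=\mathcal E(F,F)$.

Call $F$ *$\delta$-regular* if, for all $\pi$ and $\tau$,

$$
|D_\tau F|\le\delta\qquad\text{and}\qquad\sum_{\tau'\text{ disjoint from }\tau}|D_\tau D_{\tau'}F|\le n\delta .
$$

The first step holds for arbitrary functions of a permutation.

**Proposition 4.1.** *If $F$ is $\delta$-regular with $\delta\le1/2$, $\mathrm EF=0$ and $\mathcal E(F)\le A$, then*

$$
d_W(F,Z)\le|\operatorname{var}F-1|+C_A\,\delta\log(1/\delta),
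$$

*where $C_A$ depends only on $A$.*

The second step approximates $T$ by a regular statistic.

**Proposition 4.2.** *For all $\eta>0$ and $M\ge2$, there is a $CM^3\eta\sigma$-regular function $F$ such that $\mathcal E(F)\lesssim\sigma^2$ and $\operatorname{var}(T-F)\lesssim\sigma^2\{\mathcal L(\eta)+\exp(-cM)\}$.*

To prove Theorem 3.1, take $M=C'\log(1/\eta)$ with $C'$ large. Then $(F-\mathrm EF)/\sigma$ is within $C\{\mathcal L(\eta)^{1/2}+\eta\}$ of $W$ in $L^2$, and it is $\delta$-regular with $\delta\asymp\eta\log^3(1/\eta)$. If $\delta\le1/2$, apply Proposition 4.1. Otherwise the claim is trivial, because $d_W(W,Z)\le2$.

Theorem 3.2 needs two further facts. Set $R_\infty=0$.

**Proposition 4.3.** *Assume (3.1), let $\kappa/s<\eta'<\eta\le\infty$, and put $I=\{y:\eta'<|y|\le\eta\}$. Then*

$$
\operatorname{var}\frac{R_{\eta'}-R_\eta}{s}\lesssim\int_Iy^2\,d\Lambda_n,\qquad
\left|\mathrm E\frac{R_{\eta'}-R_\eta}s-\int_Iy\,d\Lambda_n\right|\lesssim\frac1{\eta's}\int_I|y|\,d\Lambda_n .
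$$

*Moreover, $T_{\eta'}$ is of type $(\lambda,\kappa)$, and its centred slopes and coefficients $\beta_x$ are at most $C\eta's$ in absolute value.*

**Proposition 4.4.** *Assume (3.1), (3.2) and (i), and let $\Lambda(\{-\eta,\eta\})=0$. If $\max_{\pi,\tau}|D_\tau F_n|\to0$, then for every $\theta$,*

$$
\mathrm E\exp\{\mathrm i\theta(F_n+R_\eta/s)\}-\mathrm E\exp(\mathrm i\theta F_n)\,\exp\int_{|y|>\eta}\{\exp(\mathrm i\theta y)-1\}\,d\Lambda\to0 .
$$

To prove Theorem 3.2, choose $\eta_n\to0$ so slowly that $\eta_ns\to\infty$ and

$$
\int_{\eta_n<|y|\le1}y^2\,d\Lambda_n\to\int_{|y|\le1}y^2\,d\Lambda .
$$

Put $S_\eta=(T_\eta-\mathrm ET_\eta)/s$. By Proposition 4.3,

$$
\lim_{\eta\downarrow0}\limsup_n\mathrm E(S_\eta-S_{\eta_n})^2=0. \tag{4.1}
$$

Hence $\operatorname{var}S_{\eta_n}\to\varsigma^2$. This is the only use of (ii).

If $\varsigma>0$, apply Proposition 4.2 to $T_{\eta_n}$, at a level of order $\eta_n$ at which its Lindeberg function vanishes, with $M=\eta_n^{-1/4}$. This gives centred $o(1)$-regular variables $F_n$ with bounded Dirichlet forms and $\mathrm E(S_{\eta_n}-F_n)^2\to0$. By Proposition 4.1, $F_n\rightsquigarrow\varsigma Z$. If $\varsigma=0$, take $F_n=0$.

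Now let $\eta<1$ satisfy $\Lambda(\{-\eta,\eta\})=0$, and write

$$
\frac{T-\mathrm ET_1}s=F_n+\frac{R_\eta}s-\frac{\mathrm E(R_\eta-R_1)}s+(S_\eta-F_n).
$$

By Propositions 4.3 and 4.4, the sum of the first three terms converges to the law (3.3) with $\Lambda$ restricted to $\{|y|>\eta\}$. Letting $\eta\downarrow0$ and using (4.1) completes the proof.

## 5. Applications

The propositions of this section are proved in Appendix C.

### 5.1 Pearson's test

For $X^2$ one can take $f_x(m)=m^2/e_x$, which gives

$$
\tilde a_{k\ell}=\frac{n^2}{n-2}\left(\frac1{r_k}-\frac Kn\right)\left(\frac1{c_\ell}-\frac Ln\right),\qquad\beta_x=2\max(1,1/e_x).
$$

Let $\nu=(K-1)(L-1)$. By [16, 9], $\mathrm EX^2=n\nu/(n-1)$ and

$$
\sigma^2=\frac{n^2AB}{n-1}+\frac{2n}{n-3}\left\{\frac{(K-1)(n-K)}{n-1}-A\right\}\left\{\frac{(L-1)(n-L)}{n-1}-B\right\}, \tag{5.1}
$$

where $A=(n\sum_kr_k^{-1}-K^2)/(n-2)$ and $B=(n\sum_\ell c_\ell^{-1}-L^2)/(n-2)$.

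When $\sigma\to\infty$, Theorem 3.1 shows that $X^2$ is asymptotically normal if, for every $\eta>0$,

$$
\sum_xe_x\tilde a_x^2\mathbf 1(|\tilde a_x|>\eta\sigma)+\#\{(k,\ell):r_k\ge2,\ c_\ell\ge2,\ e_{k\ell}<1/(\eta\sigma)\}=o(\sigma^2).
$$

Under Feller's condition, this criterion is also necessary. By Markov's inequality, Feller's condition holds whenever $L/\min_kr_k+K/\min_\ell c_\ell=o(\sigma)$.

The theory also determines what a lower bound on the expected counts guarantees in large tables. Let $\Phi$ be the standard normal distribution function.

**Proposition 5.1.** *Let $e_0\ge1$ be an integer, $\alpha\in(0,1/2)$ and $z=\Phi^{-1}(1-\alpha)$. Consider any sequence of tables with $\min_xe_x\ge e_0$ and $\nu\to\infty$. The test that refers $X^2$ to the $\chi^2_\nu$ law at nominal level $\alpha$ has size $1-\Phi(z\sqrt{2\nu}/\sigma)+o(1)$. All limit points of this size lie in*

$$
\left[1-\Phi\left(\frac z{\sqrt{1-1/(2e_0)}}\right),\ 1-\Phi\left(\frac z{\sqrt{1+1/(2e_0)}}\right)\right],
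$$

*and both endpoints are attained.*

**Table 1.** Extreme limiting sizes (in percent) of Pearson's 5% test when all expected counts are at least $e_0$.

| $e_0$ | 1 | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|---|
| Smallest | 1.00 | 2.88 | 3.58 | 3.93 | 4.15 | 4.57 |
| Largest | 8.96 | 7.06 | 6.39 | 6.05 | 5.84 | 5.42 |

Cochran [7] regarded a size between 4% and 6% as acceptable for a 5% test. For tables with many cells, five is thus the smallest integer threshold that meets this tolerance for all margins.

### 5.2 The likelihood ratio test and Fisher's exact test

The rule of five does not protect $G^2$. In $K\times K$ tables with all $e_x=5$, Proposition 2.1 gives $\sigma\asymp K$, while $\mathrm EG^2/K^2$ tends to $2\mathrm E\{P\log(P/5)\}\approx1.047$, with $P$ Poisson of mean 5. The size of the $\chi^2_\nu$ test therefore tends to 1. Once standardized by its exact moments, however, $G^2$ is normal under a very weak condition.

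**Proposition 5.2.** *Let $T$ be $G^2$ or Fisher's statistic, and put $\eta=\log(KL)/\sigma$. For all margins such that $\eta\le1/2$, one has $d_W(W,Z)\lesssim\eta\log^4(1/\eta)$.*

The requirement $\sigma/\log(KL)\to\infty$ cannot be weakened. Take $n=m^2$, with $m$ rows and $m$ columns of total 1, and one further row and column. If $Y$ counts the observations that lie in both a small row and a small column, then $G^2$ is a constant plus $2Y\{1+o(1)\}\log n$. Thus $\sigma\asymp\log(KL)$, and $Y$ is asymptotically Poisson.

For count data from a fixed distribution, no condition is needed.

**Proposition 5.3.** *Let the table be formed from a random sample of two independent, non-degenerate, integer-valued variables, at least one of which has infinite support. Let $T$ be $G^2$ or Fisher's statistic, standardized by its conditional mean and variance given the totals. Then $W\rightsquigarrow Z$, both unconditionally and conditionally on the totals, almost surely.*

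Wilks' theorem covers the remaining case of two finite supports. Proposition 5.3 also justifies a normal calibration of the standardized mutual information of [23].

The analogous statement for $X^2$ is false. For two geometric variables, the smallest totals are bounded in probability and $K,L=O_P(\log n)$. By (5.1), $n/\sigma^2=O_P(1)$, whereas $\mathrm EX^2=O_P(\log^2n)$. Hence $W\to0$ in probability. Situations of this kind are the reason for allowing an arbitrary scale in Theorem 3.2.

## 6. Conclusion

The null behavior of the classical statistics of a two-way table is governed by two arrays computed from the margins, which measure the effect of one observation in a cell and of two observations sharing a cell. When these effects are small relative to the standard deviation, the statistic is nearly normal for all margins. Under Feller's condition, large effects contribute an independent Poissonian component.

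The results are confined to two-way tables under independence. They do not describe the mixed chi-squared and Poisson laws that arise when the variance stays bounded. Proposition 4.1 applies to any function of a permutation, and an extension to several permutations is the natural route to multi-way tables.

## Appendix A: Proofs from Section 2

If the two observations exchanged by $\tau$ lie in different rows and different columns, let $\mathcal R_\tau$ be the set of four cells that they span. Otherwise, let $\mathcal R_\tau$ be empty. The exchange changes the count of each cell in $\mathcal R_\tau$ by $\pm1$ and leaves the other cells alone. Hence, for $G=\sum_x\phi_x(N_x)$ and disjoint $\tau,\tau'$,

$$
D_\tau G=\sum_{x\in\mathcal R_\tau}\pm\nabla\phi_x(N_x^\tau),\qquad
D_\tau D_{\tau'}G=\pm\sum_{x\in\mathcal R_\tau\cap\mathcal R_{\tau'}}\nabla^2\phi_x(N_x^{\tau\tau'}). \tag{A.1}
$$

Here $N^\tau$ and $N^{\tau\tau'}$ are the tables of the observations not involved in the exchanges. Given the observations involved, the counts appearing in (A.1) are distributed as $N_x^{(1)}$ and $N_x^{(2)}$, respectively.

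The second sum has a common sign. Indeed, each exchange adds to the table a tensor product of a row contrast and a column contrast. Two contrasts of the form $\mathbf 1_k-\mathbf 1_{k'}$ either agree up to sign or have at most one index in common, so their pointwise product has constant sign.

**Lemma A.1.** *For arbitrary functions $\phi_x$,*

$$
\operatorname{var}G\le\mathcal E(G)\le4\sum_xv_x\mathrm E\{\nabla\phi_x(N_x^{(1)})\}^2 .
$$

*If $\mathrm E\nabla\phi_x(N_x^{(1)})=0$ for all $x$, then $\mathcal E(G)\le16\sum_xv_xv'_x\mathrm E\{\nabla^2\phi_x(N_x^{(2)})\}^2$.*

*Proof.* For $x=(k,\ell)$,

$$
\sum_\tau\Pr(x\in\mathcal R_\tau)=r_k(n-r_k)\frac{2c_\ell(n-c_\ell)}{n(n-1)}=2nv_x .
$$

The first claim follows from (A.1) and the Cauchy–Schwarz inequality. Applying it to one cell of a $2\times2$ table with $n-2$ observations gives $\operatorname{var}\nabla\phi_x(N_x^{(1)})\le4v'_x\mathrm E\{\nabla^2\phi_x(N_x^{(2)})\}^2$, which yields the second claim. ∎

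**Lemma A.2.** *Let $Y=(N_x^{(j)}+1)/\bar e_x$, with $j\in\{1,2\}$. Then $\Pr(Y\notin[1/M,M])\lesssim\exp(-cM)$ for $M\ge1$. For $j=2$ and $H=\nabla^2f_x(N_x^{(2)})$, one has*

$$
(\mathrm EH)^2\asymp\mathrm EH^2\asymp\beta_x^2/\bar e_x^{\,2},\qquad
\mathrm E\{H^2\mathbf 1(Y\notin[1/M,M])\}\lesssim\exp(-cM)\,\beta_x^2/\bar e_x^{\,2}.
$$

*Proof.* A hypergeometric variable is distributed as a sum of independent Bernoulli variables [24], so Chernoff's bounds apply. The mean of $N_x^{(j)}$ is at most $5e_x$, which gives the upper tail.

The event $Y<1/M$ requires $e_x>M$. For $M\ge20$, both totals then exceed 2, so the mean is at least $e_x/9$. The event implies that the count is less than half its mean, which gives the lower tail.

The remaining claims follow because $H\asymp(\beta_x/\bar e_x)Y^{\lambda-1}$. ∎

*Proof of Proposition 2.1.* Put $q_x(m)=f_x(m)-a_xm$. As the totals are fixed, $T=U+Q+\text{constant}$, where

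$$
U=\sum_x\tilde a_xN_x,\qquad Q=\sum_xq_x(N_x).
$$

Because $\tilde a$ is doubly centred, $n^{-1}\sum_\tau D_\tau U=-U$, and Hoeffding's formula [17] gives

$$
\operatorname{var}U=\frac n{n-1}\sum_xe_x\tilde a_x^2. \tag{A.2}
$$

By (A.1) and the definition of $a_x$, $D_\tau Q$ has conditional mean zero given the two observations involved, and these determine $D_\tau U$. Hence $\operatorname{cov}(U,Q)=\mathcal E(U,Q)=0$. By Lemmas A.1 and A.2, $\operatorname{var}Q\lesssim\sum_xw_x\beta_x^2$. It remains to show that $\sigma^2\gtrsim\sum_xw_x\beta_x^2$.

Generate the table by pairing independent uniform arrangements of the row labels and of the column labels. Let $m=\lfloor n/2\rfloor$, draw independent random signs $\epsilon_1,\dots,\epsilon_m$, and exchange the column labels in positions $2i-1$ and $2i$ when $\epsilon_i=-1$. This does not change the law of the table.

Given the arrangements, the products $\epsilon_i\epsilon_j$ with $i<j$ are centred and orthonormal. Let $\mathcal F$ be generated by the labels initially in the first four positions, and let $\tau,\tau'$ be the first two exchanges. The inequalities of Bessel and Jensen, together with (A.1), give

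$$
\sigma^2\ge\binom m2\mathrm E\{\mathrm E(T\epsilon_1\epsilon_2\mid\mathcal F)^2\}
\ge\frac1{16}\binom m2\sum_x\Pr(x\in\mathcal R_\tau\cap\mathcal R_{\tau'})\{\mathrm E\nabla^2f_x(N_x^{(2)})\}^2 .
$$

The second inequality uses the common sign in (A.1).

The event $x\in\mathcal R_\tau\cap\mathcal R_{\tau'}$ means that each of the two pairs contains exactly one row label $k$ and exactly one column label $\ell$. Its probability is $16v_xv'_x/\{(n-1)(n-3)\}$. Since $\binom m2\ge(n-1)(n-3)/8$, Lemma A.2 completes the proof. ∎

## Appendix B: Proofs from Sections 3 and 4

*Proof of Proposition 4.1.* Let $P_t$ be the semigroup generated by $n^{-1}\sum_\tau D_\tau$. Then $P_tF(\pi)=\mathrm EF(\pi\xi_t)$, where $\xi_t$ is a random product of transpositions. The law of $\xi_t$ is invariant under conjugation, so also $P_tF(\pi)=\mathrm EF(\xi_t\pi)$. With $h_\tau=D_\tau F$, it follows that

$$
\Gamma_t:=\frac1{2n}\sum_\tau D_\tau F\,D_\tau P_tF=\mathrm E_\xi G_{\xi_t},\qquad
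G_\xi(\pi)=\frac1{2n}\sum_\tau h_\tau(\pi)h_\tau(\xi\pi),
$$

where $\mathrm E_\xi$ averages over $\xi_t$.

The main point is that, for every fixed $\xi$,

$$
\mathcal E(G_\xi)\le25\delta^2\mathcal E(F). \tag{B.1}
$$

To prove it, let $H_{\tau'\tau}(\pi)=|h_\tau(\pi\tau')-h_\tau(\pi)|/n$. This is symmetric in $\tau,\tau'$ when they are disjoint, and it is always at most $2\delta/n$. Fewer than $2n$ transpositions meet a given one. Hence all row and column sums of $H$ are at most $5\delta$. Now

$$
|D_{\tau'}G_\xi(\pi)|\le\frac12\sum_\tau\left\{H_{\tau'\tau}(\pi)|h_\tau(\xi\pi\tau')|+H_{\tau'\tau}(\xi\pi)|h_\tau(\pi)|\right\}.
$$

By the Cauchy–Schwarz inequality,

$$
\{D_{\tau'}G_\xi(\pi)\}^2\le\frac{5\delta}2\sum_\tau\left\{H_{\tau'\tau}(\pi)h_\tau(\xi\pi\tau')^2+H_{\tau'\tau}(\xi\pi)h_\tau(\pi)^2\right\}.
$$

Take expectations, and replace $\pi$ by $\pi\tau'$ in the first term, which leaves $H_{\tau'\tau}$ unchanged. Summing over $\tau'$ then gives the bound $25\delta^2\sum_\tau\mathrm Eh_\tau^2$, which proves (B.1).

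By convexity and the Poincaré inequality, $\operatorname{var}\Gamma_t\le25\delta^2A$. The spectral gap gives $\mathcal E(P_tF)\le\exp(-2t)A$, and therefore $\mathrm E|\Gamma_t|\le A\exp(-t)$. Consequently,

$$
\int_0^\infty\mathrm E|\Gamma_t-\mathrm E\Gamma_t|\,dt\le\int_0^\infty\min\{5\delta\sqrt A,\,2A\exp(-t)\}\,dt\le C_A\delta\log(1/\delta). \tag{B.2}
$$

By Stein's method [6, Lemma 2.4], $d_W(F,Z)$ is at most the supremum of $|\mathrm E\{F\varphi(F)-\varphi'(F)\}|$ over functions $\varphi$ with $|\varphi'|\le1$ and $\varphi'$ Lipschitz with constant 2. For such $\varphi$,

$$
\mathrm E\{F\varphi(F)\}=\int_0^\infty\mathcal E\{P_tF,\varphi(F)\}\,dt,\qquad
|D_\tau\varphi(F)-\varphi'(F)D_\tau F|\le\delta|D_\tau F| .
$$

The integrand thus differs from $\mathrm E\{\varphi'(F)\Gamma_t\}$ by at most $\delta A\exp(-t)$. As $\int_0^\infty\mathrm E\Gamma_t\,dt=\operatorname{var}F$, the result follows from (B.2). ∎

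*Proof of Proposition 4.2.* Define $\tilde q_x$, up to a constant, by

$$
\nabla^2\tilde q_x(m)=\nabla^2f_x(m)\,\mathbf 1\left(\beta_x\le\eta\sigma,\ \frac1M\le\frac{m+1}{\bar e_x}\le M\right),\qquad\mathrm E\nabla\tilde q_x(N_x^{(1)})=0 .
$$

Set

$$
F=\sum_x\{\tilde a_x\mathbf 1(|\tilde a_x|\le\eta\sigma)N_x+\tilde q_x(N_x)\}.
$$

Apply Lemma A.1 separately to the linear and nonlinear parts of $F$ and of $T-F$. With $v_x\le e_x$, Lemma A.2 and Proposition 2.1, this gives the stated bounds on $\mathcal E(F)$ and $\operatorname{var}(T-F)$.

The function $\nabla^2\tilde q_x$ is at most $\kappa M^2\eta\sigma/\bar e_x$ and vanishes unless $m+1\le M\bar e_x$. Since $\nabla\tilde q_x(N_x^{(1)})$ has mean zero, it follows that for all $m$,

$$
|\nabla\tilde q_x(m)|\lesssim M^3\eta\sigma,\qquad(m+2+e_x)\nabla^2\tilde q_x(m)\lesssim M^3\eta\sigma .
$$

By (A.1), the first bound gives $|D_\tau F|\lesssim M^3\eta\sigma$.

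For the second differences, note that $x\in\mathcal R_{\tau'}$ only if one of the two observations lies in $x$, or one lies in its row and the other in its column. At most $nN_x+r_kc_\ell=n(N_x+e_x)$ transpositions $\tau'$ have this property. As $N_x^{\tau\tau'}\ge N_x-2$ and $\mathcal R_\tau$ has at most four cells, (A.1) and the second bound give $\sum_{\tau'}|D_\tau D_{\tau'}F|\lesssim nM^3\eta\sigma$. ∎

*Proof of Proposition 4.3.* By (3.1), a cell with $\beta_x>\eta's$ has $e_x<\kappa/(\eta's)<1$. In such a cell,

$$
g_x(0)=g_x(1)=0,\qquad g_x(2)=\beta_x,\qquad0\le\nabla g_x(m)\le\kappa\beta_xm .
$$

Its totals are at most $n/2$ unless one of them equals 1. Therefore

$$
v_x\mathrm E\{\nabla g_x(N_x^{(1)})\}^2\lesssim\mu_x\beta_x^2\asymp w_x\beta_x^2. \tag{B.3}
$$

The variance bound follows from Lemma A.1.

Next, $|g_x(m)-\beta_x\binom m2|\lesssim\beta_x\binom m3$ and $\mathrm E\binom{N_x}3\lesssim\mu_xe_x$. This gives the bound on the mean.

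Finally, passing from $T$ to $T_{\eta'}$ makes $f_x$ affine in the cells with $\beta_x>\eta's$, and leaves the other second differences unchanged. The slopes of $T_{\eta'}$ are

$$
u_k+u'_\ell+b_x\mathbf 1(|b_x|\le\eta's)-\mathbf 1(\beta_x>\eta's)\,\mathrm E\nabla g_x(N_x^{(1)}).
$$

The last term is at most $C\beta_xe_x\lesssim1$ in absolute value. Double centring removes $u_k+u'_\ell$ and multiplies the supremum of the rest by at most 4. ∎

*Proof of Proposition 4.4.* Let $\mathcal A$ be the set of cells with $|b_x|>\eta s$, and let $\mathcal B$ be the set of cells outside $\mathcal A$ with $\beta_x>\eta s$. Every cell with $\beta_x>\eta s$ has $e_x\le\varepsilon_n:=\kappa/(\eta s)\to0$, and $\Lambda_n(|y|>\eta)$ is bounded by (i).

The expected number of triples of observations sharing a cell of $\mathcal B$ is therefore $O(\varepsilon_n)$. The same holds for pairs sharing a cell of $\mathcal A$ with $\beta_x>\eta s$. With probability tending to 1, $R_\eta$ thus equals

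$$
R'=\sum_{x\in\mathcal A}b_xN_x+\sum_{x\in\mathcal B}\beta_x\mathbf 1(N_x=2).
$$

Consider two kinds of configurations $\omega$.

- A *hit* is a potential match of a row token and a column token in a cell $x\in\mathcal A$. It has weight $1/n$ and value $y_\omega=b_x/s$.
- A *collision* is an unordered pair of disjoint potential matches in the same cell $x\in\mathcal B$. It has weight $1/n^2$ and value $y_\omega=\beta_x/s$.

The weighted measure of the values converges weakly to $\Lambda$ restricted to $\{|y|>\eta\}$. Let $I_\omega$ indicate that the matches of $\omega$ occur and, for a collision, that its cell contains nothing else. With $z_\omega=\exp(\mathrm i\theta y_\omega)-1$,

$$
\exp(\mathrm i\theta R'/s)=\prod_\omega(1+z_\omega I_\omega)=\sum_{j\ge0}\frac1{j!}\sum_{\omega_1,\dots,\omega_j\text{ distinct}}\ \prod_{i=1}^jz_{\omega_i}I_{\omega_i}. \tag{B.4}
$$

A tuple contributes only if its configurations share no token and its collisions lie in different cells. Call such a tuple admissible.

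The $m\le2j$ matches of an admissible tuple occur with probability $(n-m)!/n!$. This is at most $(3/n)^m$, and it is asymptotic to $n^{-m}$ for fixed $j$. Given these matches, a further observation falls in one of the collision cells with probability $O(j\varepsilon_n)$. Moreover, the conditional law of $\pi$ is obtained from the uniform law by forcing the matches one after another, with at most $m$ transpositions. This changes $F_n$ by $o(1)$. Hence, uniformly over admissible $j$-tuples,

$$
\mathrm E\Big\{\exp(\mathrm i\theta F_n)\prod_iI_{\omega_i}\Big\}=n^{-m}\{\mathrm E\exp(\mathrm i\theta F_n)+o(1)\}.
$$

By (3.2), the total weight of the hits containing a given token tends to 0 uniformly. The collisions containing a given token, or lying in a given cell, have total weight at most $\varepsilon_n$. The inadmissible $j$-tuples therefore have vanishing total weight.

Multiply (B.4) by $\exp(\mathrm i\theta F_n)$ and take expectations. The $j$th term equals

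$$
\mathrm E\exp(\mathrm i\theta F_n)\,\frac1{j!}\left[\int_{|y|>\eta}\{\exp(\mathrm i\theta y)-1\}\,d\Lambda\right]^j+o(1).
$$

It is bounded by $C_\eta^j/j!$, with $C_\eta$ independent of $n$ and $j$. Summing over $j$ gives the result. ∎

*Proof of Corollary 3.1.* Sufficiency follows from Theorem 3.1. Conversely, assume $W\rightsquigarrow Z$. It suffices to show that every subsequence has a further subsequence along which $\mathcal L(\eta_n)\to0$ for some $\eta_n\to0$.

By Proposition 2.1 and (B.3), $\int_{|y|>\eta}y^2\,d\Lambda_n\lesssim1$ whenever $\eta\sigma>\kappa$. Thus (i) holds along a subsequence. If $\Lambda$ charges $\pm1$, use another truncation level, which affects only the centring.

Choose $\eta_n$ as in Section 4. Let it decrease so slowly that (3.2) holds with $\eta=\eta_n$ and, if $\Lambda=0$, that $\Lambda_n(|y|>\eta_n)\to0$. Put $S=S_{\eta_n}$ and $R=R_{\eta_n}/\sigma$. By Proposition 4.3, $\operatorname{var}R\lesssim1$, so one may assume $\operatorname{var}S\to\varsigma^2$. The proof of Theorem 3.2 shows that a deterministic shift of $W$ converges to the law (3.3). By uniqueness of the Lévy–Khintchine representation, $\Lambda=0$ and $\varsigma=1$.

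Now $\Pr(R\ne0)\le\Lambda_n(|y|>\eta_n)\to0$. As $\operatorname{var}R$ is bounded, $\mathrm ER\to0$ by the Cauchy–Schwarz inequality. Hence $W-S=R-\mathrm ER$ tends to 0 in probability. Both $W$ and $S$ converge to $Z$ together with their second moments, so their squares are uniformly integrable. It follows that $\operatorname{var}R\to0$.

Proposition 2.1, applied to $R_{\eta_n}$, shows that the second part of $\mathcal L(\eta_n)$ tends to 0. By (B.3) and Lemma A.1, the second sum in $R_{\eta_n}$ has variance $o(\sigma^2)$. Therefore so does the first sum, $\sum_xd_xN_x$, where $d_x=\tilde a_x\mathbf 1(|\tilde a_x|>\eta_n\sigma)$. By (A.2), this variance is at least

$$
\sum_xe_xd_x^2-\sum_kr_k\Big(\sum_\ell\frac{c_\ell}nd_{k\ell}\Big)^2-\sum_\ell c_\ell\Big(\sum_k\frac{r_k}nd_{k\ell}\Big)^2 .
$$

By the Cauchy–Schwarz inequality and (3.2), the subtracted terms are $o(\sum_xe_xd_x^2)$. Hence the first part of $\mathcal L(\eta_n)$ also tends to 0. ∎

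## Appendix C: Proofs from Section 5

*Proof of Proposition 5.1.* By symmetry and passage to subsequences, assume $L\to\infty$. The hypothesis gives $n\ge e_0KL$, $r_k\ge e_0L$ and $c_\ell\ge2e_0$. Furthermore,

$$
0\le\sum_k\frac1{r_k}-\frac{K^2}n=\min_t\sum_kr_k\Big(\frac1{r_k}-t\Big)^2\le\frac{K-1}{\min_kr_k},
$$

as one sees by taking $t=1/\max_kr_k$. The same bound holds for the columns. Thus the first term of (5.1) lies between $0$ and $\{1+o(1)\}\nu/e_0$.

In the second term of (5.1), the row factor is $(K-1)\{1+o(1)\}$. The column factor is $(L-1)\{1-L^{-1}\sum_\ell c_\ell^{-1}+o(1)\}$. Hence all limit points of $\sigma^2/(2\nu)$ lie in $[1-1/(2e_0),\,1+1/(2e_0)]$.

In particular $\sigma\to\infty$. The array $\tilde a$ is the double centring of $n/\{(n-2)e_x\}$, so it is bounded, and $\beta_x=2$. By Theorem 3.1, $W\rightsquigarrow Z$. The formula for the size follows, because $\mathrm EX^2=\nu+O(1)$ and the critical value is $\nu+z\sqrt{2\nu}+o(\sqrt\nu)$.

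The lower endpoint is attained with two equal rows and all $c_\ell=2e_0$. For the upper endpoint, let $m\to\infty$ through multiples of $e_0$, and take $n=m^2/e_0$ and $K=L=\lfloor\sqrt m\rfloor$. Give total $m$ to all rows but one and to all columns but one. Then $A=B\sim K/m$, and (5.1) gives $\sigma^2\sim(2+1/e_0)\nu$. ∎

*Proof of Proposition 5.2.* Up to a constant, $T=\sum_xf(N_x)$ with $f(m)=2m\log m$ or $f(m)=2\log m!$. In both cases $\beta_x$ is constant and $\nabla f(m)=2\log(m+1)+O(1)$. By Lemma A.2,

$$
a_x=2\log e_x+2z_x+O(1),\qquad z_x=\log(\bar e_x/e_x). \tag{C.1}
$$

Double centring removes $\log e_x$. By Jensen's inequality,

$$
\sum_\ell\frac{c_\ell}nz_{k\ell}\le\sum_\ell\frac{c_\ell}n\log\Big(1+\frac1{e_{k\ell}}\Big)\le\log(1+L),
$$

and similarly for the columns. Hence $|\tilde a_x|\le2z_x+C_0\log(KL)$ for an absolute constant $C_0$.

Let $t\ge2C_0\log(KL)$. If $|\tilde a_x|>t$, then $z_x>t/4$, $|\tilde a_x|\le4z_x$ and $e_x=\exp(-z_x)$. Thus

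$$
\sum_xe_x\tilde a_x^2\mathbf 1(|\tilde a_x|>t)\lesssim KL\exp(-t/8).
$$

Taking $t=C_1\log(KL)$ with $C_1$ large gives $\mathcal L(C_1\eta)\lesssim\sigma^{-2}\lesssim\eta^2$. Theorem 3.1 applies if $C_1\eta\le1/2$, and otherwise the claim is trivial. ∎

*Proof of Proposition 5.3.* Work on the almost sure event on which the relative frequency of every value converges to its probability. Constants may now depend on the two distributions, and $n$ is large.

Fix a row $k_0$ whose probability lies in $(0,1)$. For every column with $2\le c_\ell\le n/2$, the cell $(k_0,\ell)$ has $w_x\asymp1$. The same holds with rows and columns interchanged. Let $K'$ and $L'$ be the numbers of rows and columns with total at least 2. By Proposition 2.1,

$$
\sigma^2\gtrsim K'+L'-2\to\infty .
$$

Suppose that one of the supports is finite. Then the $e_x$ are bounded away from 0, so $\tilde a$ is bounded by (C.1). Theorem 3.1 gives the result.

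Suppose that both supports are infinite. Choose two columns $\ell,\ell'$ with probabilities $p>p'>0$, and put $\gamma=2\log(p/p')$. Then $a_{k_0\ell}-a_{k_0\ell'}\to\gamma$, whereas $a_{k\ell}=a_{k\ell'}=0$ in every row with $r_k=1$. Double centring preserves $2\times2$ contrasts, so one of two cases occurs.

- If $|\tilde a_{k_0\ell}-\tilde a_{k_0\ell'}|\ge\gamma/3$, then $\sum_xe_x\tilde a_x^2\gtrsim n$.
- Otherwise, $|\tilde a_{k\ell}-\tilde a_{k\ell'}|\ge\gamma/3$ in every row with $r_k=1$, and $\sum_xe_x\tilde a_x^2\gtrsim K-K'$.

The same argument applies to the columns. Hence $\sigma^2\gtrsim K+L$, so $\sigma/\log(KL)\to\infty$, and Proposition 5.2 applies.

In both cases, the unconditional statement follows by dominated convergence. ∎
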